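\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The least amount of exotic matter in a phantom fluid wormhole\\ in $f(R,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A traversable wormhole (WH) in general relativity (GR) can be built with arbitrarily little exotic matter. We show that this fails for phantom fluid WHs in $f(R,T)=R+2\lambda T$ gravity as soon as $\lambda>0$. We treat static spherically symmetric WHs with $\rho\ge0$ and equation of state (EoS) $p_r=\omega\rho$, $\omega<-1$, leaving the redshift and shape functions free. Asymptotically flat solutions of finite mass exist exactly for $\lambda>-4\pi$. At fixed $\omega$ and throat radius $r_0$, their volume integral quantifier (VIQ) $\Omega$ can be made arbitrarily small if and only if $-8\pi/3<\lambda\le0$. For $\lambda>0$ every WH symmetric about its throat obeys
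\[
|\Omega|>\frac{4\pi\lambda(1+\omega)\,r_0}{(\lambda+4\pi)\,[(17\lambda+48\pi)\omega-7\lambda]},
\]
and the constant is optimal. The optimal constant is found for all $(\lambda,\omega)$ outside a narrow region with $\omega<-4$. For $\lambda\ge0$, finite mass is compatible with $|p_t|\le\rho$ if and only if $\omega>-1-8\pi/(8\pi+3\lambda)$. Among such symmetric WHs, the one with $p_t=\rho$ uniquely minimizes both the mass and the amount of exotic matter.

\medskip
\noindent\emph{Keywords:} Traversable WHs, phantom fluid, volume integral quantifier, sharp bounds.

\noindent\emph{PACS Nos.:} 04.50.Kd, 04.20.Jb
\end{abstract}

\section{Introduction}

Supernova observations show that the expansion of the universe is accelerating \cite{Riess,Perlmutter}. One possible cause is a dark energy component, called phantom energy when its EoS parameter satisfies $\omega<-1$ \cite{Caldwell}. Another is a change in the gravitational action, as in the $f(R,T)$ theory of Harko et al.\ \cite{Harko}. Both ideas bear on WH physics. A static throat in GR needs matter that violates the null energy condition (NEC) \cite{MT}, and a phantom fluid is such matter \cite{Sushkov,Lobo}.

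The amount of violation is commonly measured by the VIQ of Visser, Kar and Dadhich, who showed that it can be arbitrarily small in GR \cite{VKD}. Their examples are restricted by quantum inequalities \cite{FR}. Zaslavskii argued that the limit of vanishing exotic matter produces either an infinitely long throat or unbounded stresses \cite{Zas}. If no EoS is imposed, the integral can have either sign \cite{Chak}.

For the phantom EoS in GR, Lobo, Parsaei and Riazi found WHs of finite mass whose VIQ tends to zero as $\omega\to-1$ \cite{LPR}. Gonz\'alez et al.\ \cite{GGMZ} and Kim and Lee \cite{KL} studied GR WHs with two linear relations, $p_r=\omega\rho$ and $p_t=\sigma\rho$. In that family the mass is finite for $\sigma>-\omega/2$ \cite{KL}.

WHs in linear $f(R,T)$ gravity were constructed in refs.\ \cite{Azizi,MS}. Sahoo, Kirschner and Sahoo \cite{SKS} solved the phantom fluid model with constant redshift function. For $\lambda>0$ their WH has positive density and satisfies the tangential NEC, but its mass and VIQ are infinite. They also suggested that the VIQ tends to zero near $\lambda=-7$. Later phantom models with conformal symmetry have to be cut off at a finite radius \cite{Banerjee,Bhar}. WHs with non-phantom matter obeying the energy conditions (ECs) were found for sufficiently negative coupling \cite{RK}. These works treat particular families of metrics, so they do not tell us how much phantom matter the theory requires.

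Here we answer that question by minimizing the VIQ over all redshift and shape functions. The main result is Theorem~\ref{th:main}. To our knowledge it is the first sharp lower bound on the VIQ that depends only on the throat radius and the constants $\lambda$ and $\omega$. Autonomous systems in scale invariant variables were used for WHs in ref.\ \cite{KL}. The idea of proving a bound by a differential inequality and saturating it with a thin shell comes from work on the compactness of stars \cite{And,KS}.

Section 2 fixes the field equations. In Section 3 we reduce them to a planar system and construct WHs of finite mass. Section 4 treats the ECs and the VIQ, and Section 5 contains the conclusions.

\section{The $f(R,T)$ gravity model}

In geometrized units the action is \cite{Harko}
\begin{equation}
S=\int\Big(\frac{f(R,T)}{16\pi}+L_m\Big)\sqrt{-g}\,d^4x,\qquad f(R,T)=R+2\lambda T .
\end{equation}
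The source is an anisotropic fluid with density $\rho$, radial pressure $p_r$ and tangential pressure $p_t$. We take the model of ref.\ \cite{SKS}, in which $L_m=-\mathcal P$ with $\mathcal P=(p_r+2p_t)/3$. Put $\kappa=8\pi+2\lambda$. In the orthonormal rest frame of the fluid the field equations are
\begin{equation}\label{fe}
G_{\hat t\hat t}=\kappa\rho+\lambda(\rho-\mathcal P),\quad
G_{\hat r\hat r}=\kappa p_r-\lambda(\rho-\mathcal P),\quad
G_{\hat\theta\hat\theta}=\kappa p_t-\lambda(\rho-\mathcal P).
\end{equation}
The $\lambda$ terms can be absorbed into an effective source \cite{FC}. As in ref.\ \cite{SKS}, the EoS, the ECs and the VIQ will always refer to $\rho$, $p_r$ and $p_t$ themselves. The phantom fluid is specified by
\begin{equation}\label{eos}
\rho\ge0,\qquad p_r=\omega\rho,\qquad \delta:=-1-\omega>0,
\end{equation}
with constant $\omega$. No condition is placed on $p_t$ unless stated.

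\section{WH solutions with arbitrary redshift function}

In terms of the proper radial distance $l\in\mathbb R$, the Morris--Thorne metric is
\begin{equation}\label{metric}
ds^2=-e^{2a}dt^2+dl^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
\Big(\frac{dr}{dl}\Big)^2=1-\frac br .
\end{equation}
By a \emph{phantom WH} we mean a solution of eqns.\ (\ref{fe}) and (\ref{eos}) with the following properties.
\begin{itemize}
\item Regularity: $a(l)$ and $r(l)>0$ are of class $C^2$.
\item Throat: $r(0)=r_0$, and $dr/dl$ has the sign of $l$.
\item Asymptotic flatness with finite mass: at each end $r\to\infty$, the redshift function $a$ has a finite limit, and the shape function $b$ has a finite limit $2M$.
\end{itemize}
The WH is \emph{symmetric} if $a$ and $r$ are even in $l$. This is the usual setting, in which one pair $a(r)$, $b(r)$ describes both sides. We work on one side at a time, with $l$ increasing outwards.

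\subsection{Reduction of the field equations}

Let a dot denote $d/d\eta=r\,d/dl$, with $\eta=0$ at the throat, and let a prime denote $d/dr$. Define
\begin{equation}\label{vars}
v=\frac{\dot r}{r},\quad u=\dot a,\quad \tau=1-v^2-2uv,\quad
x=-\kappa r^2(\rho+p_r),\quad y=\kappa r^2(\rho+p_t).
\end{equation}
The Einstein tensor of (\ref{metric}) is given by
\[
r^2G_{\hat t\hat t}=1-v^2-2\dot v=b',\qquad
r^2G_{\hat r\hat r}=-\tau,\qquad
r^2G_{\hat\theta\hat\theta}=\dot v+\dot u+u^2 .
\]
Thus $\tau$ is a dimensionless radial tension, equal to $1$ at the throat. Adding the first of eqns.\ (\ref{fe}) to each of the other two gives
\begin{equation}\label{sys}
\dot v=\tfrac12x+uv,\qquad \dot u=Z-u(u+v),\qquad Z:=y+\tfrac12x-\tau .
\end{equation}
It follows that
\begin{equation}\label{ids}
(ve^{-a})^{\displaystyle\cdot}=\tfrac12xe^{-a},\qquad
\dot\tau=-(u+v)x-2vZ,\qquad b'=\tau-x .
\end{equation}

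By the EoS, $x=\kappa\delta r^2\rho$. If $\lambda\le-4\pi$, then $x\le0$, and the first identity in (\ref{ids}) gives $v\le0$ for $\eta>0$. Hence there is no phantom WH in that range. From now on $\lambda>-4\pi$, so $x\ge0$. The same identity shows that $x$ cannot vanish on a whole interval starting at the throat.

With $c=2\lambda/(3\kappa)$, the remaining field equation is algebraic:
\begin{equation}\label{alg}
\tau=\Big(1+\frac c2\Big)x+(1+3c)\kappa r^2\rho-cy=Ax-cy,\qquad
A=1+\frac c2+\frac{1+3c}{\delta}.
\end{equation}
In GR, $c=0$, so this fixes $x=\tau/A$ and leaves $Z$ free. For $\lambda\ne0$ it leaves $x$ free and fixes
\begin{equation}\label{Z}
Z=\tfrac12Kx-n\tau,\qquad n=4+\frac{12\pi}{\lambda},\qquad K=2n+\frac{2(n+2)}{\delta}.
\end{equation}
The tension then obeys
\begin{equation}\label{tension}
(r^{-2n}\tau)^{\displaystyle\cdot}=-r^{-2n}\,[u+(1+K)v]\,x .
\end{equation}
Conversely, every solution of (\ref{sys}) and (\ref{alg}) gives a solution of (\ref{fe}) with $p_r=\omega\rho$. The metric follows by quadratures and the fluid variables from (\ref{vars}). The ranges of $n$ are
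\[
\begin{array}{c|cccc}
\lambda&(-4\pi,-3\pi]&(-3\pi,-8\pi/3]&(-8\pi/3,0)&(0,\infty)\\ \hline
n&[0,1)&[-\tfrac12,0)&(-\infty,-\tfrac12)&(4,\infty).
\end{array}
\]

\subsection{Solutions of finite mass}

We look for solutions with
\begin{equation}\label{family}
x=k\tau,\qquad Z=\beta\tau,\qquad u(0)=v(0)=0,
\end{equation}
and write $m=k+2\beta$. Eqn.\ (\ref{alg}) holds provided that
\begin{equation}\label{kb}
\beta=\tfrac12Kk-n\quad(\lambda\neq0),\qquad\quad k=1/A\quad(\lambda=0).
\end{equation}
The tangential pressure is then
\begin{equation}\label{sigma}
p_t=\sigma\rho,\qquad \sigma=\delta\Big(\frac{1+\beta}{k}-\frac12\Big)-1 .
\end{equation}

\begin{lemma}\label{lem}
Let $k>0$ and $\beta>0$ be smooth even functions of $\eta$ satisfying (\ref{kb}). Suppose that they are constant for $\eta\ge\eta_1\ge0$, with $m>1$ there. Then (\ref{family}) defines a smooth symmetric phantom WH with $\rho>0$, $b'(r_0)<1$ and $M>0$. With the final values of $k$ and $m$,
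\begin{equation}\label{upper}
J:=\int_{r_0}^\infty x\,dr\ \le\ \Big[r\Big(v^2+\frac{k\tau}{m-1}\Big)\Big]_{\eta=\eta_1}.
\end{equation}
In particular, $J\le kr_0/(m-1)$ if $k$ and $\beta$ are constant everywhere.
\end{lemma}

\begin{proof}
The system is invariant under $(\eta,u,v)\to-(\eta,u,v)$, so the solution is symmetric. Since $\dot\tau=-(ku+mv)\tau$, we have $\tau>0$ and hence $\rho>0$. Both $ve^{-a}$ and $rue^{a}$ increase, because their derivatives are $k\tau e^{-a}/2$ and $\beta\tau re^a$. For $\eta>0$ this gives $u,v>0$, $\dot v>0$ and $\tau<1$. Positivity of $\tau$ gives $v<1$ and $u<1/(2v)$. The solution is therefore global, and $r$ and $l$ tend to infinity.

The function $a$ increases. It is bounded because $ve^{-a}$ increases and $v<1$. Beyond $r_1=r(\eta_1)$ we have $\tau\le\tau(r_1)(r_1/r)^m$, so $b'=(1-k)\tau$ is integrable and $b\to2M$. At the throat $b'=1-k(0)<1$. The identity $2ruv=b-r\tau$ gives $ru\to M$, and $M>0$ because $rue^a$ increases.

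Finally, $(rv^2)'=1-\tau+x\ge x$, so the part of $J$ inside $r_1$ is at most $r_1v(r_1)^2$. The decay of $\tau$ bounds the rest by $kr_1\tau(r_1)/(m-1)$.
\end{proof}

Admissible constants always exist. For $\lambda=0$ take $\beta$ large, and for $n<-1/2$ take $k$ small. For $n>-2$ take $k=1$, which gives $\beta=(n+2)/\delta>0$. We have proved the following.

\begin{theorem}\label{th:exist}
For every $\omega<-1$ and $r_0>0$, phantom WHs of finite mass exist if and only if $\lambda>-4\pi$.
\end{theorem}

The solution with $k=1$ is explicit, and it covers every $\lambda>0$. Put $\gamma=2\beta=12(\lambda+2\pi)/(\lambda\delta)$ and $N=e^a$, with $N=1$ at the throat. Then $b=r_0$, $v^2=1-r_0/r$ and $\tau=(1-v^2)^{1+\gamma}/N$. The first identity in (\ref{ids}) becomes $N-v\,dN/dv=(1-v^2)^\gamma$, whose even solution gives
\begin{equation}\label{exact}
e^{a}=(1-v^2)^\gamma+2\gamma v\int_0^v(1-s^2)^{\gamma-1}ds,\qquad
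\rho=\frac{e^{-a}}{\kappa\delta r_0^2}\Big(\frac{r_0}{r}\Big)^{3+\gamma},\qquad M=\frac{r_0}2 .
\end{equation}
Its spatial geometry is that of the Schwarzschild solution, as in refs.\ \cite{DKMV,VKD}.

The solution of ref.\ \cite{SKS} is the boundary case $\beta=0$ of (\ref{family}):
\begin{equation}\label{old}
a'=0,\qquad b=r_0\Big(\frac r{r_0}\Big)^{\alpha},\qquad
\alpha=1-k=\frac{3(\lambda+2\pi)}{\lambda-2(\lambda+3\pi)\omega}.
\end{equation}
For $\lambda>0$ one has $0<\alpha<1$, so its mass is infinite.

\section{Energy conditions}

\subsection{Pointwise conditions}

Every phantom WH violates the radial NEC, and with it the full weak, strong and dominant energy conditions (WEC, SEC, DEC). We examine the remaining inequalities, first for the family (\ref{family}) with $\lambda>0$ and $\beta\ge0$. Here $k\ge2n/K$, so
\[
\frac{1+\beta}{k}=\frac K2-\frac{n-1}{k}\ge\frac K{2n},\qquad\text{that is,}\qquad
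\sigma\ge\frac\delta2+\frac2n .
\]
\begin{itemize}
\item \textbf{NEC and WEC.} The inequalities $\rho>0$ and $\rho+p_t>0$ hold everywhere.
\item \textbf{SEC.} We have $\rho+p_r+2p_t=(2\sigma-\delta)\rho\ge4\rho/n>0$.
\item \textbf{DEC.} The tangential condition $|p_t|\le\rho$ restricts $\omega$, as we now show for arbitrary phantom WHs.
\end{itemize}

\begin{theorem}\label{th:dec}
Let $\lambda\ge0$. A phantom WH with $|p_t|\le\rho$ exists if and only if
\begin{equation}\label{window}
-1-\frac{8\pi}{8\pi+3\lambda}<\omega<-1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $k$ and $\beta$ be the constants that solve (\ref{kb}) and give $\sigma=1$:
\begin{equation}\label{k1}
\frac1k=1+\frac c2+\frac{1+c}{\delta},\qquad
\frac\beta k=\frac{1-c}{\delta}-\frac{1+c}2,\qquad
\frac{m-1}{k}=\frac{1-3c}{\delta}-1-\frac{3c}2 .
\end{equation}
Since $c\ge0$, we have $0<k<1$. The condition $m>1$ is equivalent to (\ref{window}) and implies $\beta>0$. In that case Lemma~\ref{lem} gives a WH with $p_t=\rho$.

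Conversely, take any phantom WH with $\Delta:=\kappa r^2(\rho-p_t)\ge0$. Substituting $y=2x/\delta-\Delta$ in (\ref{alg}) and (\ref{sys}) gives
\begin{equation}\label{slack}
x=k(\tau-c\Delta),\qquad Z=\frac\beta k\,x-(1+c)\Delta .
\end{equation}
Hence $0\le x\le k\tau$ and $\dot\tau\ge-|ku+mv|\tau$, so $\tau>0$ everywhere. Also $b'\ge(1-k)\tau$, so finite mass implies $\int^\infty\tau\,dr<\infty$. With $q=u/v=ra'$, eqn.\ (\ref{ids}) becomes
\begin{equation}\label{taup}
-r\tau'=(m+kq)\frac xk-2(1+c)\Delta .
\end{equation}
Since $2v^2q=b/r-\tau$ and $v\to1$, the integral $\int^\infty|q|\,dr/r$ converges. If $m\le1$, then (\ref{taup}) gives $-r\tau'\le(1+k|q|)\tau$. Thus $r\tau$ stays above a positive constant at large $r$, which contradicts the integrability of $\tau$.
\end{proof}

At $\lambda=0$ the range is $-2<\omega<-1$. This agrees with the condition of ref.\ \cite{KL} for constant $\sigma$, and shows that no variable ratio $p_t/\rho\le1$ can enlarge the range.

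\subsection{The volume integral quantifier}

Let $J_\pm$ be the integral $\int_{r_0}^\infty x\,dr$ on the two sides of the throat. The VIQ of refs.\ \cite{VKD,SKS} is
\begin{equation}\label{viq}
\Omega=\sum_\pm\int_{r_0}^\infty(\rho+p_r)\,4\pi r^2dr=-\frac{2\pi\,(J_++J_-)}{\lambda+4\pi}.
\end{equation}
For the constant redshift solution (\ref{old}), $J$ is infinite if $0\le\alpha<1$ and equals $(1-1/\alpha)r_0>r_0$ if $\alpha<0$. The full integral therefore does not tend to zero on that family, near $\lambda=-7$ or at any other coupling. We now allow all redshift functions.

\begin{theorem}\label{th:main}
Fix $\lambda>-4\pi$, $\omega<-1$ and $r_0>0$. Let $\Omega_{\min}$ be the infimum of $|\Omega|$ over symmetric phantom WHs. Let $n$ and $K$ be as in (\ref{Z}), and put $K_+=\max(K,0)$.
\begin{itemize}
\item[(a)] If $\lambda>0$ or $-4\pi<\lambda\le-3\pi$, then
\begin{equation}\label{mainbound}
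\Omega_{\min}=\frac{4\pi r_0}{(\lambda+4\pi)(1+2K)}
=\frac{4\pi\lambda(1+\omega)\,r_0}{(\lambda+4\pi)\,[(17\lambda+48\pi)\omega-7\lambda]}>0,
\end{equation}
and the infimum is not attained.
\item[(b)] If $-3\pi<\lambda\le-8\pi/3$, then
\begin{equation}\label{boundb}
\Omega_{\min}\ge\frac{4\pi r_0}{(\lambda+4\pi)\big(\sqrt{-n}+\sqrt{1+K+K_+-n}\,\big)^2}>0 .
\end{equation}
Equality holds whenever $K\ge0$, and in particular for all $\omega\ge-4$.
\item[(c)] If $-8\pi/3<\lambda\le0$, then $\Omega_{\min}=0$.
\end{itemize}
Every phantom WH, symmetric or not, has a side that contributes at least $\Omega_{\min}/2$ to $|\Omega|$ in case (a), and at least half the right side of (\ref{boundb}) in case (b).
\end{theorem}

The cases can be understood from eqn.\ (\ref{tension}). Where $\rho=0$ the tension varies as $r^{2n}$, as in Kiselev's solutions \cite{Kiselev}. Such a tail has finite mass only for $n<-1/2$. For $n\ge-1/2$ the phantom fluid must cancel the tension present at the throat, and the field equations limit how efficiently it can do so.

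\begin{proof}
By scaling we set $r_0=1$.

\emph{Case (c).} Apply Lemma~\ref{lem} with constant $k$ and $\beta$. For $\lambda=0$ let $\beta\to\infty$. For $n<-1/2$ let $k\to0$, so that $\beta\to-n>0$ and $m\to-2n>1$. In both limits $J\le k/(m-1)\to0$.

\emph{Preliminaries for (a) and (b).} Here $n\ge-1/2$ and $K>2n$. Define
\[
B=1+K+K_+>0,\qquad \nu=\sqrt{\max(-n,0)},\qquad \xi=u-K_+v,\qquad Q=r^{-2n}\tau .
\]
Let $W_0=(\nu+\sqrt{\nu^2+B})^{-1}$ be the positive root of $BW_0^2+2\nu W_0=1$. Eqns.\ (\ref{sys}), (\ref{Z}) and (\ref{tension}) give
\begin{align}
\dot Q&=-r^{-2n}(\xi+Bv)\,x,\qquad Q(0)=1,\label{Q}\\
\dot\xi&=\tfrac12(K-K_+)x-n\tau-u\,[u+(1+K_+)v].\label{xi}
\end{align}
We shall prove $J\ge W_0^2$ on any side with $u(0)\le0$. This covers both sides of a symmetric WH. It also covers at least one side of any WH, since $u(0)$ changes sign under $l\to-l$.

We may assume $J<\infty$. Then $\int^\infty\tau\,dr$ converges, because $\tau=b'+x$. Consequently
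\begin{equation}\label{liminf}
\liminf_{r\to\infty}r\tau\le0,\qquad\text{and so}\qquad\liminf_{r\to\infty}Q\le0 .
\end{equation}

\emph{Lower bound in (a).} Now $K>2n\ge0$, $B=1+2K$ and $\tau=1-Bv^2-2\xi v$. Eqn.\ (\ref{xi}) takes the form
\begin{equation}\label{key}
\dot\xi+[\xi+(1+3K-2n)v]\,\xi=-n-(K-n)Bv^2\le0 .
\end{equation}
Since $\xi(0)\le0$, an integrating factor gives $\xi\le0$ for all $\eta\ge0$. In other words, the redshift function obeys $ra'(r)\le K$. Integrate (\ref{Q}), using (\ref{liminf}) and $dr=rv\,d\eta$. The result is
\[
1\le B\int_1^\infty r^{-2n-1}x\,dr<BJ .
\]

\emph{Lower bound in (b).} Now $\nu^2=-n\le1/2$. Fix $0<\epsilon<1$ and choose $\eta_2$ with $Q(\eta_2)<\epsilon$. Let $\eta_0$ be the last point of $[0,\eta_2]$ at which $\tau=1$, so that $\tau\le1$ on $I=[\eta_0,\eta_2]$. Either $\eta_0=0$, or $v+2u=0$ at $\eta_0$. In both cases $\xi(\eta_0)\le0$. Let $Q_1\ge1$ be the maximum of $Q$ on $I$, attained at $\eta_1$.

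Put $h=r^{\nu^2}\xi$. Wherever $\xi>0$ we have $u\ge\xi$, and (\ref{xi}) gives
\[
\dot h\le r^{\nu^2}\big[\nu^2\tau-\xi^2-(1-\nu^2)\xi v\big]\le r^{-\nu^2}(\nu^2Q_1-h^2).
\]
Hence $h\le\nu\sqrt{Q_1}$ on $I$.

Next put $j(\eta)=\int_{\eta_0}^\eta xrv\,d\eta\le J$. On $I$ we have $(rv^2)'=1-\tau+x\ge x$, so $rv^2\ge j$. Therefore $\sqrt r\,x\le j^{-1/2}\,dj/d\eta$ wherever $j>0$, while $x=0$ on any interval where $j=0$. This gives $\int_I\sqrt r\,x\,d\eta\le2\sqrt J$.

Finally, integrate (\ref{Q}) from $\eta_1$ to $\eta_2$ and use $r^{\nu^2}\le\sqrt r$:
\[
Q_1-\epsilon\le\int_{\eta_1}^{\eta_2}\big(r^{\nu^2}h+Br^{2\nu^2}v\big)x\,d\eta\le2\nu\sqrt{Q_1J}+BJ .
\]
Dividing by $Q_1\ge1$ gives $1-\epsilon\le2\nu\sqrt J+BJ$. Letting $\epsilon\to0$ yields $J\ge W_0^2$.

\emph{Sharpness for $K\ge0$.} We use Lemma~\ref{lem}. As $k\to\infty$, the ratio $k/(m-1)$ tends to $1/(1+K)$. By (\ref{upper}), it is enough to bring $(r,v,\tau)$ arbitrarily close to $(1,W_0,0)$ with an arbitrarily large final value of $k$.

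We first bring $(r,v,u)$ close to $(1,0,\nu)$ at some $\eta=L$. In case (a), $\nu=0$ and we take $L=0$. In case (b), $\beta>0$ for every $k\ge0$, and the solution for $k=0$ is $r=1$, $v=0$, $u=\nu\tanh\nu\eta$. We choose $L$ large and then a small constant $k>0$ on $[0,L]$.

For $\eta>L$ we take $k$ large and constant, so that $\beta>0$ and $m>1$. In the variable $\zeta=k(\eta-L)$ the equations depend smoothly on $1/k$. At $1/k=0$ they reduce to
\[
\frac{dr}{d\zeta}=0,\qquad\frac{dv}{d\zeta}=\frac\tau2,\qquad\frac{du}{d\zeta}=\frac{K\tau}2 .
\]
The solution starting at $(1,0,\nu)$ has $u=\nu+Kv$ and $\tau=1-2\nu v-Bv^2$. Thus $v\to W_0$ and $\tau\to0$ as $\zeta\to\infty$. Fix a large $\zeta_1$. Continuous dependence on the initial data and on $1/k$ over $[0,\zeta_1]$ gives the required state. In case (b), the jump of $k$ can be smoothed over an interval so short that this state changes arbitrarily little.

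Hence $\inf J=W_0^2$, and (\ref{viq}) gives the stated values. In case (b), $K\ge0$ means $\delta\le(n+2)/(-n)$. The right side is at least $3$, so this holds for $\omega\ge-4$.
\end{proof}

For $\lambda>0$ the minimizing sequence satisfies $\rho>0$, $\rho+p_t>0$ and $\rho+p_r+2p_t>0$. Imposing these inequalities therefore does not change (\ref{mainbound}). Along the sequence the fluid concentrates at the throat, and $2M=r_0-(1-1/k)J$ tends to $2Kr_0/(1+2K)$. These WHs are smooth versions of a Schwarzschild thin-shell WH \cite{Visser}.

For $\lambda>0$ the lower bound also holds under weaker hypotheses.
\begin{itemize}
\item \emph{The EoS need not be linear.} Suppose only that $\rho\ge0$ and $p_r\le\omega\rho$. Then $\kappa r^2\rho\le x/\delta$, and the first equality in (\ref{alg}) gives $Z\le Kx/2-n\tau$. Eqn.\ (\ref{key}) holds with $\le$ and eqn.\ (\ref{Q}) with $\ge$, which is all that the proof uses.
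\item \emph{No fall-off is needed.} Suppose only that $r\to\infty$. If $J<\infty$, then $b<r$ and $\tau=b'+x$ give $\liminf\tau\le1$. Since $n>0$, this already implies $\liminf Q\le0$.
\end{itemize}

\subsection{Asymmetric WHs}

By Theorem~\ref{th:main}, asymmetry can reduce the bound by at most a factor of two. For $\lambda>0$ we can exclude any reduction unless $\omega$ is very close to $-1$.

\begin{theorem}\label{th:asym}
If $\lambda>0$ and $\omega\le-41/40$, every phantom WH satisfies
\[
J_+J_-\ge\frac{r_0^2}{(1+2K)^2}.
\]
Hence (\ref{mainbound}) is the infimum of $|\Omega|$ over all phantom WHs.
\end{theorem}

\begin{proof}
Both $J_\pm$ are positive, so we may assume that both are finite. Keep $B=1+2K$ and $\xi=u-Kv$. Let $W(\xi)$ be the positive root of $BW^2+2\xi W=1$, and put
\[
z=BW^2,\qquad \chi=v/W,\qquad V=r(W^2-v^2).
\]
From the definitions and (\ref{xi}),
\[
\tau=(1-\chi)(1+z\chi),\qquad (v+2u)W=1-z+z\chi,\qquad
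\dot W=\frac{2W^2}{1+z}\big[n\tau+u(\xi+Bv)\big].
\]
Using $\xi+Bv=(1+z)/(2W)-B(W-v)$ and (\ref{sys}), we obtain $\dot V+xrv=r(W-v)H$, where
\begin{align*}
H&=(v+2u)(W+v)+\frac{4nW^2(1+z\chi)-4zuW}{1+z}\\
&=z\left[\Big(\chi-\frac{z-1}{z}\Big)\Big(\chi-\frac{z-1}{z+1}\Big)+\frac{4n(1+z\chi)+2z\chi}{B(1+z)}\right].
\end{align*}
The second term in the square bracket is positive, since $\chi\ge0$. The first is negative only when $z>1$ and $\chi$ lies between its two roots. In that case $1+z\chi>z^2/(z+1)$, and
\[
(z+1)^2\,\frac Hz\ge-\frac{(z-1)^2}{4z^2}+\frac{4nz^2}{B}.
\]
Because $(z-1)/z^2\le1/4$, it follows that $H\ge0$ whenever $B\le256\,n$. This condition holds, as $n>4$ and $\delta\ge1/40$ give $B/n<17/4+6/\delta<256$.

Thus $V+\int_{r_0}^r x\,dr$ is non-decreasing as long as $\tau>0$, that is, as long as $v<W$. If $\tau$ has a first zero, then $V=0$ there. Otherwise (\ref{liminf}) gives a sequence of radii along which $r\tau\to0$. Along it $v\to1$ and $u\to0$, so $W$ is bounded and
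\[
V=\frac{r\tau\,W(W+v)}{1+BvW}\to0 .
\]
In both cases $J\ge V(0)=r_0W(u(0))^2$. The two sides have opposite values of $u(0)$, and $W(\xi)W(-\xi)=1/B$. This proves the product bound, and $J_++J_-\ge2r_0/B$ follows.
\end{proof}

\subsection{The optimal WH under the tangential DEC}

For $\lambda\ge0$ the minimizing sequences above have $p_t>\rho$. If this is forbidden, the infimum is attained by a smooth solution.

\begin{theorem}\label{th:opt}
Let $\lambda\ge0$ and let $\omega$ satisfy (\ref{window}). Among symmetric phantom WHs with throat radius $r_0$ and $p_t\le\rho$, the WH with $p_t=\rho$ is the unique minimizer of $|\Omega|$ and of $M$, up to a rescaling of time. It satisfies
\begin{equation}\label{optbound}
0<|\Omega|\le\frac{8\pi\delta\,r_0}{8\pi-(8\pi+3\lambda)\delta}.
\end{equation}
\end{theorem}

\begin{proof}
Set $r_0=1$ and take $k$, $\beta$, $m$ from (\ref{k1}). Call the WH with $p_t=\rho$ the reference solution. Eqn.\ (\ref{optbound}) is the bound $J\le k/(m-1)$ of Lemma~\ref{lem}.

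The reference solution is an orbit of
\[
(\dot v,\dot u)=(F_1,F_2):=\big(\tfrac12k\tau+uv,\ \beta\tau-u(u+v)\big).
\]
Along it $v$ increases from $0$ to $1$ and $\tau$ decreases strictly from $1$ to $0$. The orbit is a smooth graph $u=U(v)\ge0$, with slope $U_v=F_2/F_1\le2\beta/k$.

Take any competitor, and put $D=u-U(v)$ where $v<1$. By (\ref{slack}),
\[
\dot D=(F_2-U_vF_1)-\big[1+c+c(\beta-\tfrac12kU_v)\big]\Delta\ \le\ F_2-U_vF_1 .
\]
The right side vanishes at $D=0$, so it is locally $O(|D|)$. Suppose there is a maximal interval on which $v<1$ and $D>0$. There $u>0$, so $v$ increases, and the left endpoint must have $v<1$ and $D=0$. Gronwall's inequality then gives a contradiction. Hence $u\le U(v)$ wherever $v<1$.

Parametrize the reference solution by $\tau$. Denote its values of $v$, $q$, $r$ and $\int_1^r x\,dr$ by $v_*(\tau)$, $q_*(\tau)$, $r_*(\tau)$ and $J_*(\tau)$. With $\Gamma=m+kq_*>0$, eqn.\ (\ref{taup}) gives
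\begin{equation}\label{ref}
\frac{dr_*}{d\tau}=-\frac{r_*}{\tau\Gamma},\qquad \frac{dJ_*}{d\tau}=-\frac{kr_*}{\Gamma}.
\end{equation}
The inequality $u\le U(v)$ says that, at equal $v$, the competitor has at least the tension of the reference solution. So wherever the competitor has $\tau<1$, it has $v\ge v_*(\tau)$; this is trivial if $v\ge1$. Since $1+2q=(1-\tau)/v^2$, it also has $q\le q_*(\tau)$. At such points (\ref{taup}) yields
\begin{equation}\label{comp}
-r\tau'\le\frac{\Gamma(\tau)}k\,x-2\Delta\le\tau\,\Gamma(\tau).
\end{equation}

In the proof of Theorem~\ref{th:dec} we showed that $\tau$ is positive and integrable. Choose increasing radii $\bar r_i\to\infty$ with $1>\tau(\bar r_i)\to0$. Let $r_i$ be the last radius in $[1,\bar r_i]$ at which $\tau=1$. On $(r_i,\bar r_i]$, eqns.\ (\ref{ref}) and (\ref{comp}) give $[\ln r_*(\tau(r))]'\le1/r$, so $r_*(\tau(r))\le r$. They then give
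\[
[J_*(\tau(r))]'\le x-\frac{2kr_*\Delta}{r\Gamma}.
\]
Integration leads to
\[
J\ge J_*(\tau(\bar r_i))+\int_1^{r_i}x\,dr+\int_{r_i}^{\bar r_i}\frac{2kr_*\Delta}{r\Gamma}\,dr .
\]
Letting $i\to\infty$ proves $J\ge J_*(0)$, which is the value for the reference solution.

If equality holds, both integrals tend to zero. The $r_i$ are non-decreasing, and $x$ cannot vanish identically next to the throat. Hence $r_i=1$ for all $i$, and then $\Delta\equiv0$. The competitor is therefore the reference solution. Finally, $2M=1+\int_1^\infty(\tau-x)\,dr\ge1+(1/k-1)J$, with equality for the reference solution. Since $k<1$, the statement about $M$ follows.
\end{proof}

\section{Conclusion}

We have studied the phantom fluid model of ref.\ \cite{SKS} without an ansatz for the metric. WHs of finite mass exist for every $\omega<-1$ and every $\lambda>-4\pi$, and for no other coupling. At fixed throat radius and EoS, the exotic matter can be made arbitrarily small exactly when $-8\pi/3<\lambda\le0$. GR lies at the edge of this interval. Any positive coupling, however weak, enforces the minimum (\ref{mainbound}). The value $\lambda=-7$ considered in ref.\ \cite{SKS} lies inside the interval, but a small VIQ there requires a non-constant redshift function.

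As an example take $\lambda=2$ and $\omega=-3/2$, for which the constant redshift WH has infinite mass and infinite VIQ. Over all phantom WHs, symmetric or not, the infimum of $|\Omega|$ is
\[
\frac{2\pi r_0}{(1+2\pi)(65+72\pi)}\approx3\times10^{-3}\,r_0 .
\]
These parameters also satisfy (\ref{window}). There is thus a WH of finite mass with $\rho>0$, $|p_t|\le\rho$, $\rho+p_r+2p_t>0$ and $|\Omega|\le4\pi r_0/(4\pi-3)$.

Two questions about optimal constants remain open. In the part of the strip $-3\pi<\lambda\le-8\pi/3$ where $K<0$, which requires $\omega<-4$, we have proved that $\Omega_{\min}$ is positive but have not found its value. For asymmetric WHs outside the range of Theorem~\ref{th:asym}, our lower bound on the total is half the symmetric one. Neither question affects the interval of couplings in which the VIQ can be made arbitrarily small. Other volume measures \cite{Nandi} and the stability of the solutions have not been considered.

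\begin{thebibliography}{99}
\bibitem{Riess} A. G. Riess et al., Astron. J. \textbf{116} (1998) 1009.
\bibitem{Perlmutter} S. Perlmutter et al., Astrophys. J. \textbf{517} (1999) 565.
\bibitem{Caldwell} R. R. Caldwell, Phys. Lett. B \textbf{545} (2002) 23.
\bibitem{Harko} T. Harko, F. S. N. Lobo, S. Nojiri, S. D. Odintsov, Phys. Rev. D \textbf{84} (2011) 024020.
\bibitem{MT} M. S. Morris, K. S. Thorne, Am. J. Phys. \textbf{56} (1988) 395.
\bibitem{Sushkov} S. V. Sushkov, Phys. Rev. D \textbf{71} (2005) 043520.
\bibitem{Lobo} F. S. N. Lobo, Phys. Rev. D \textbf{71} (2005) 084011.
\bibitem{VKD} M. Visser, S. Kar, N. Dadhich, Phys. Rev. Lett. \textbf{90} (2003) 201102.
\bibitem{FR} C. J. Fewster, T. A. Roman, Phys. Rev. D \textbf{72} (2005) 044023.
\bibitem{Zas} O. B. Zaslavskii, Phys. Rev. D \textbf{76} (2007) 044017, arXiv:0707.1487.
\bibitem{Chak} S. Chakrabarti, arXiv:2609.39468.
\bibitem{LPR} F. S. N. Lobo, F. Parsaei, N. Riazi, Phys. Rev. D \textbf{87} (2013) 084030.
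\bibitem{GGMZ} J. A. Gonz\'alez, F. S. Guzm\'an, N. Montelongo-Garc\'ia, T. Zannias, arXiv:0906.5590.
\bibitem{KL} H.-C. Kim, Y. Lee, arXiv:1905.10050.
\bibitem{Azizi} T. Azizi, arXiv:1205.6957.
\bibitem{MS} P. H. R. S. Moraes, P. K. Sahoo, arXiv:1707.06968.
\bibitem{SKS} P. Sahoo, A. Kirschner, P. K. Sahoo, \emph{Phantom fluid wormhole in $f(R,T)$ gravity}, arXiv:1906.04048.
\bibitem{Banerjee} A. Banerjee et al., arXiv:1908.04754.
\bibitem{Bhar} P. Bhar et al., arXiv:2112.02623.
\bibitem{RK} J. L. Rosa, P. M. Kull, arXiv:2209.12701.
\bibitem{And} H. Andr\'easson, J. Differential Equations \textbf{245} (2008) 2243.
\bibitem{KS} P. Karageorgis, J. G. Stalker, Class. Quantum Grav. \textbf{25} (2008) 195021.
\bibitem{FC} S. B. Fisher, E. D. Carlson, Phys. Rev. D \textbf{100} (2019) 064059.
\bibitem{DKMV} N. Dadhich, S. Kar, S. Mukherjee, M. Visser, Phys. Rev. D \textbf{65} (2002) 064004.
\bibitem{Kiselev} V. V. Kiselev, Class. Quantum Grav. \textbf{20} (2003) 1187.
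\bibitem{Visser} M. Visser, Nucl. Phys. B \textbf{328} (1989) 203.
\bibitem{Nandi} K. K. Nandi, Y.-Z. Zhang, K. B. Vijaya Kumar, Phys. Rev. D \textbf{70} (2004) 127503.
\end{thebibliography}

\end{document}
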